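# Complete sets of mutually unbiased bases in odd dimension with a transitive group of symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if a group of unitary and antiunitary transformations is transitive on the rays of a complete set of mutually unbiased bases in odd dimension $d$, then $d$ is a prime power, the group contains a Pauli group, and the bases arise from a symplectic spread. This analogue of Wagner's theorem on affine planes was previously known only when $d$ is not a square.

## 1. Introduction

Two orthonormal bases of $\mathbb C^d$ are *mutually unbiased* if $|\langle x,y\rangle|^2=1/d$ for every $x$ in the first and every $y$ in the second. At most $d+1$ bases can be pairwise unbiased, and a set of $d+1$ such bases is *complete*. Complete sets exist whenever $d$ is a prime power (Wootters and Fields [22]), and it is widely conjectured that they exist for no other $d$. Computer-assisted proofs for $d=6$ have recently been announced [6, 16], but the general case is open.

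Nearly all known examples arise as follows. If $d=p^n$, the Pauli group modulo scalars is a symplectic space $\mathbb F_p^{2n}$. The joint eigenbases of the members of a symplectic spread of this space form a complete set [5, 13], which we call the *stabiliser set* of the spread.

A spread also defines a translation plane, and there is a close analogy between complete sets and affine planes of order $d$. The $d(d+1)$ rays spanned by the basis vectors correspond to lines, and the bases to parallel classes. Wagner [19] proved that a finite affine plane with a line-transitive collineation group is a translation plane. The corresponding question is whether a complete set with a group transitive on its rays must be a stabiliser set.

This question was first studied in the language of orthogonal decompositions. Boykin, Sitharam, Tiep and Wocjan [3] showed that complete sets correspond to orthogonal decompositions of $\mathfrak{sl}_d(\mathbb C)$ into Cartan subalgebras closed under taking adjoints. Kostrikin and Tiep [15] classified the decompositions whose group is irreducible on $\mathfrak{sl}_d(\mathbb C)$, which is a much stronger condition than transitivity. Ivanov [11, 12] proved the analogue of Wagner's theorem for decompositions of $M_d(\mathbb C)$ when $d$ is odd and not a square. More recently, Zhu [23] considered whether a group can act regularly on the rays, and showed that for stabiliser sets this happens only when $d$ is $2$ or $4$.

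In this paper we answer the question in every odd dimension, and we also allow antiunitary symmetries.

**Theorem 1.1.** *Let $\mathcal B$ be a complete set of mutually unbiased bases of $\mathbb C^d$, where $d\ge3$ is odd, and let $G$ be a group of symmetries of $\mathcal B$ that is transitive on its rays. Then $d=p^n$ for a prime $p$, the group $G$ has a normal Pauli subgroup of order $d^2$, and $\mathcal B$ is the stabiliser set of a symplectic spread of $\mathbb F_p^{2n}$ whose translation plane is flag-transitive.*

The stabiliser set of the Desarguesian spread admits a transitive group, namely the extension of the Pauli group by $\mathsf{SL}(2,d)$. Hence we obtain the following.

**Corollary 1.2.** *For odd $d\ge3$, a complete set of mutually unbiased bases of $\mathbb C^d$ with a transitive group of symmetries exists if and only if $d$ is a prime power. No group of symmetries of a complete set in such a dimension acts regularly on the rays.*

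The difficulty lies in square dimensions. For planes, square orders are handled using Baer's theorem on involutions and induction on fixed subplanes. We know of no counterpart of either tool for unbiased bases, since the rays fixed by a symmetry need not form a complete set of smaller dimension. Instead we prove an inequality for fixed substructures (Lemma 2.4) and combine it with the Classification of Finite Simple Groups. The technique of analysing the fixed substructure of an element in a single factor of the socle, or of a $3$-cycle, has been used for generalised quadrangles by Bamberg, Giudici, Morris, Royle and Spiga [2].

We make no claim for even $d$. There the statement of Theorem 1.1 must be modified, because Zhu's regular groups are too small to contain a Pauli group. Nor do we treat orthogonal decompositions that are not closed under adjoints.

Section 2 describes the possible fixed substructures and collects facts about simple groups. In Section 3 we prove the theorem when some nontrivial unitary element of $G$ fixes every basis. We also show that otherwise $d$ is a square and $G$ has a nonabelian minimal normal subgroup $T^k$. Sections 4, 5 and 6 eliminate the alternating groups, the groups of Lie type and the sporadic groups as candidates for $T$. The groups $\mathsf{PSL}(2,q)$ and $\mathsf{PSU}(3,q)$ survive all the counting arguments and are excluded by calculations with inner products.

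## 2. Background and definitions

### 2.1. Mutually unbiased bases

We regard a basis as a set of $d$ rays, and represent rays by unit vectors. A *symmetry* of a complete set $\mathcal B$ is a unitary or antiunitary map, taken modulo scalars, that permutes the members of $\mathcal B$. If $G$ is a group of symmetries, then $G^+$ denotes its subgroup of unitary elements, which has index at most $2$.

For a unitary symmetry $g$, let $b(g)$ be the number of bases fixed by $g$. For each fixed basis $B$, let $f_B(g)$ be the number of rays of $B$ fixed by $g$. Note that $|\operatorname{tr}g|$ is well defined.

**Lemma 2.1.** *If $g$ is a unitary symmetry, then*
$$|\operatorname{tr}g|^2=1+\sum_{B^g=B}\bigl(f_B(g)-1\bigr).$$

*Proof.* Let $H_B$ be the space of traceless matrices that are diagonal with respect to $B$. These spaces are pairwise orthogonal for the trace inner product, so by comparing dimensions, $M_d(\mathbb C)=\mathbb CI\oplus\bigoplus_BH_B$. Both sides of the formula are the trace of conjugation by $g$ on this space. ∎

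The same decomposition shows that only the trivial symmetry fixes every ray, so groups of symmetries are finite.

**Lemma 2.2.** *A nontrivial unitary symmetry $g$ is of exactly one of the following types.*

1. ***Free:*** *$b(g)=0$ and $|\operatorname{tr}g|=1$.*
2. ***Centred:*** *either $b(g)=1$, or else $b(g)\ge2$, $\operatorname{tr}g=0$, and $g$ fixes exactly $b(g)-1$ rays, all in one basis.*
3. ***Pointed:*** *$b(g)\ge2$, $|\operatorname{tr}g|=1$, and $g$ fixes exactly one ray of each fixed basis.*
4. ***Planar of degree $m$:*** *$2\le m<d$, $b(g)=m+1$, $|\operatorname{tr}g|=m$, and $g$ fixes exactly $m$ rays of each fixed basis.*

*In the last two cases $g$ has the same eigenvalue on all its fixed rays.*

*Proof.* If $g$ fixes $B$, then $\operatorname{tr}g$ is the sum of the eigenvalues of $g$ on the fixed rays of $B$. Suppose that two different bases contain fixed rays. Eigenvectors that are not orthogonal have the same eigenvalue, so we may scale $g$ to have eigenvalue $1$ on every fixed ray. Then $f_B(g)=\operatorname{tr}g=m$, say, for every fixed basis $B$, and $m<d$ as $g$ is not scalar. Lemma 2.1 gives $m^2-1=b(g)(m-1)$, so $g$ is pointed or planar.

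Otherwise, if $b(g)\ge2$, then some fixed basis has no fixed ray, and so $\operatorname{tr}g=0$. The remaining assertions follow from Lemma 2.1. ∎

The basis distinguished by a centred element $g$ is called its *centre*. It is fixed by every symmetry normalising $\langle g\rangle$.

**Corollary 2.3.** *Let $g$ be a unitary symmetry of prime order $r$ that fixes a basis.*

1. *If $r\mid d$, then $g$ is centred or is planar of degree divisible by $r$.*
2. *If $r\nmid d$, then $g$ is pointed or planar.*
3. *If $r$ is odd and $r\mid d+1$, then $g$ is planar of degree at least $r-1$.*

*Proof.* We have $b(g)\equiv d+1$ and $f_B(g)\equiv d\pmod r$. ∎

The next lemma applies Welch's bound [20] inside an eigenspace, and uses the Naimark complement when equality holds.

**Lemma 2.4.** *Let $C$ be a cyclic group of unitary symmetries of order $\kappa\ge2$ whose nontrivial elements are all planar of degree $m$. Then*
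$$(\kappa-1)m^2\le d.$$
*If $\kappa=m+1$ and $d=m^3$, then the rays and bases fixed by $C$ can be identified with those of a complete set in $\mathbb C^m$. Under this identification, unitary symmetries centralising $C$ induce unitary symmetries.*

*Proof.* All nontrivial elements of $C$ fix the same $m(m+1)$ rays. Scale a generator to have eigenvalue $1$ on these rays. It then has order $\kappa$ and its nontrivial powers have trace $m$. So its fixed space $W$ has dimension $D=(d+(\kappa-1)m)/\kappa$.

Let $F$ be the sum of the orthogonal projections onto the fixed rays. Its image lies in $W$, and
$$\operatorname{tr}F=m(m+1),\qquad \operatorname{tr}F^2=m(m+1)(1+m^2/d).$$
The inequality $(\operatorname{tr}F)^2\le D\operatorname{tr}F^2$ simplifies to $(d-m)(d-(\kappa-1)m^2)\ge0$, which proves the first statement.

If $\kappa=m+1$ and $d=m^3$, then equality holds and $D=m^2$. So $F$ is the scalar $1+1/m$ on $W$, and the Gram matrix $\Gamma$ of the fixed rays is $1+1/m$ times a projection of rank $m^2$. Hence $(m+1)I-m\Gamma$ is positive semidefinite of rank $m$. Its diagonal entries are $1$. Its other entries are $0$ within a basis and have modulus $m^{-1/2}$ between bases. It is therefore the Gram matrix of a complete set in $\mathbb C^m$. Every unitary monomial matrix commuting with $\Gamma$ also commutes with this matrix. ∎

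### 2.2. Simple groups

We write $P(T)$ for the least index of a proper subgroup of a nonabelian simple group $T$. We often use the fact that the orbit lengths of a subnormal subgroup of a transitive group divide the degree.

Call a positive integer *admissible* if it is divisible neither by $4$ nor by a prime congruent to $3$ modulo $4$. Every divisor of a number $s^2+1$ is admissible.

We regard $A_5$, $A_6$ and $G_2(2)'$ as $\mathsf{PSL}(2,5)$, $\mathsf{PSL}(2,9)$ and $\mathsf{PSU}(3,3)$. We regard ${}^2G_2(3)'$ as $\mathsf{PSL}(2,8)$, and the Tits group as sporadic. Linear, unitary, symplectic and orthogonal groups have dimension at least $2$, $3$, $4$ and $7$ respectively, unless stated otherwise. The standard facts below can be found in [9, 14].

Let $T$ be of Lie type over $\mathbb F_q$ in odd characteristic $p$. Then $P(T)\ge\max\{5,2q/3\}$. By Tits' lemma (see [17, (1.6)] and [9, §2.6]), a proper subgroup of $T$ containing a Sylow $p$-subgroup lies between $O^{p'}(P)$ and $P$ for some proper parabolic subgroup $P$.

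Suppose also that $T$ is classical or that $p\ge5$. The *long root subgroups* of $T$ are the centres $Z$ of its Sylow $p$-subgroups. They are elementary abelian of order $q$ and meet pairwise trivially. Each Sylow $p$-subgroup normalises exactly one of them. The normaliser $N_T(Z)$ is parabolic, and its index is even and congruent to $1$ modulo $q$. Let
$$c(T)=(q-1)\,|T:N_T(Z)|$$
be the number of long root elements. For $q\ge5$ and $\gamma$ as in Table 1, we have $c(T)<2q^{2\gamma}$, and $|O_p(P)|\ge q^\gamma$ for every proper parabolic subgroup $P$.

| $T$ | $\mathsf{PSL}(n,q)$, $\mathsf{PSU}(n,q)$ | $\mathsf{PSp}(n,q)$ | $\mathsf{P\Omega}^\epsilon(n,q)$ | $G_2$ | ${}^3D_4$ | $F_4$ | $E_6$, ${}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $\gamma$ | $n-1$ | $n/2$ | $n-3$ | $3$ | $5$ | $8$ | $11$ | $17$ | $29$ |

*Table 1: The exponent $\gamma$.*

**Lemma 2.5.** *Let $T$ be of Lie type in odd characteristic, with a proper parabolic subgroup $P$ of admissible index. Then either $T$ is linear, or $T$ is unitary, symplectic or orthogonal and $P$ is the stabiliser of a singular point.*

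*Proof.* It suffices to consider maximal parabolic subgroups. In a polar space of odd characteristic, the number of totally singular $j$-spaces has $j$ factors of the form $q^i+1$, so it is divisible by $4$ if $j\ge2$. The same is true of each family of maximal subspaces of a hyperbolic quadric in dimension at least $8$.

For exceptional $T$, the order formulae show that $|T:P|$ is divisible by $q^4+q^2+1\equiv3\pmod4$, with two exceptions. These are the index $q^3+1$ in ${}^2G_2(q)$ and the index $(q^5+1)(q^9+1)(q^{14}-1)/(q-1)$ in $E_7(q)$. Both are divisible by $4$. ∎

**Lemma 2.6.** *Let $M$ be a non-parabolic maximal subgroup of a simple group $T$ of Lie type over $\mathbb F_q$ in characteristic $p$.*

1. *If $p=2$, then $4$ divides $|T:M|$.*
2. *Suppose that $p\ge5$, $q\equiv1\pmod4$, $T\ne\mathsf{PSL}(2,q)$ and $|T:M|\le c(T)/12$. Then either $(T,M)=(\Omega(7,q),G_2(q))$, or $T\cong\mathsf{P\Omega}^\epsilon(n,q)$ with $n\ge6$ and $M$ is conjugate under $\operatorname{Aut}(T)$ to the stabiliser of a nonsingular point.*

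*Proof.* If (1) fails, then $|M|\ge\frac32|T|_2$, since $M$ is not a $2$-group. In this case, and also in (2), we have $|M|^3\ge|T|$. The maximal subgroups satisfying this inequality are listed by Alavi and Burness [1]; see also [14, Chapter 4] and [4] for the classical groups. Both statements follow by comparing orders in these lists.

For (1), the only non-parabolic maximal subgroups of twice odd index occur in $\mathsf{PSL}(2,4)$ and $\mathsf{Sp}(4,2)'$, which we have assigned to odd characteristic.

For (2), the other subgroups whose index is comparable with $c(T)$ are the following:

- the stabiliser of a nonisotropic point in $\mathsf{PSU}(n,q)$;
- the subgroups of type $\mathsf{GL}(3,\sqrt q)$ and $\mathsf{GU}(3,\sqrt q)$ in $\mathsf{PSL}(3,q)$;
- the subgroups of index $q^2(q^2\pm1)/2$ in $\mathsf{PSp}(4,q)$ and of index $q^3(q^3\pm1)/2$ in $G_2(q)$;
- the subgroup of type $B_4(q)$ in $F_4(q)$;
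- the subgroups $A_7$ and $M_{10}$ of $\mathsf{PSU}(3,5)$.

Each has index greater than $c(T)/12$. The closest is $A_7$, which has index $50$ while $c(T)/12=42$. ∎

## 3. Some basic consequences of a transitive action

**Hypothesis 3.1.** The dimension $d\ge3$ is odd, $\mathcal B$ is a complete set in $\mathbb C^d$, and $G$ is a group of symmetries transitive on its rays. We write $K$ for the kernel of $G^+$ on $\mathcal B$.

The stabiliser $G_B$ of a basis $B$ is transitive on $B$, and so is $G_B^+$, because $d$ is odd.

**Lemma 3.2.** *Under Hypothesis 3.1, let $g\in G^+$.*

1. *If $g$ is free, then $d$ divides the size of its conjugacy class in $G^+$.*
2. *If $g$ is planar of degree $m$, then $\langle g\rangle$ has at least $d(d+1)/(m(m+1))$ conjugates under $G$.*
3. *If $g$ fixes $f>0$ rays of $B$, then $\langle g\rangle$ has at least $d/f$ conjugates under $G_B$.*

*Proof.* The group $G^+$ has equally many orbits on rays and on bases. By Lemma 2.1, the average of $|\operatorname{tr}h|^2$ over $h\in G^+$ is therefore $1$. So the preimage of $G^+$ in $\mathsf{SU}(d)$ is an irreducible finite group. A preimage of a free element $g$ has nonzero trace, so its class has the same size $\ell$ as the class of $g$. The central character value $\ell\operatorname{tr}g/d$ is an algebraic integer of modulus $\ell/d$, and (1) follows.

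For (2) and (3), transitivity shows that every ray (respectively, every ray of $B$) is fixed by one of the conjugates. ∎

The next argument follows the standard treatment of translation groups of affine planes.

**Lemma 3.3.** *Under Hypothesis 3.1, if $K\ne1$, then the conclusion of Theorem 1.1 holds.*

*Proof.* By Lemma 2.2, a nontrivial element of $K$ is either pointed, or has trace $0$ and fixes precisely the rays of one basis.

Suppose that all are pointed. The orbits of $K$ on $B$ have a common length $\nu$, and orbit counting gives $d/\nu=(d+|K|-1)/|K|$. Writing $|K|=\nu\sigma$, we obtain $\sigma(d-\nu)=d-1$. Thus $\nu$ is a proper divisor of $d$, so $\nu\le d/2$ and $\sigma=1$. Then $\nu=1$ and $K=1$, a contradiction.

Hence the kernels $K_B$ of $K$ on the bases $B$ are nontrivial. They are abelian normal subgroups of $K$ of a common order $\tau$. They meet pairwise trivially and so centralise one another. If $g\in K_B$ and $h\in K_{B'}$ are nontrivial and $B\ne B'$, then $gh$ fixes no ray of $B$ or $B'$. So $gh$ lies in a third subgroup $K_{B''}$. Therefore $A=\bigcup_BK_B$ is an abelian normal subgroup of $G$, of order $1+(d+1)(\tau-1)$. If $g$ has prime order $p$, then $h^p=(gh)^p\in K_{B'}\cap K_{B''}=1$. It follows that $A$ is an elementary abelian $p$-group.

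The average of $|\operatorname{tr}a|^2$ over $A$ is the integer $d^2/|A|$. This integer is less than $d$ and congruent to $1$ modulo $d+1$. So $|A|=d^2$, $\tau=d$, and $A$ is irreducible. The lifts of order $p$ of elements of $A$ thus generate an extraspecial group of exponent $p$ in a faithful irreducible representation. That is, $A$ is a Pauli group.

The subgroups $K_B$ are totally isotropic for the commutator form, and $B$ is the joint eigenbasis of $K_B$. So $\mathcal B$ is the stabiliser set of the symplectic spread $\{K_B\}$. Finally, $G$ acts linearly on $A$ and transitively on the spread, so the translation plane is flag-transitive. ∎

It remains to show that the following situation cannot occur.

**Hypothesis 3.4.** Hypothesis 3.1 holds with $K=1$, and $N$ is a minimal normal subgroup of $G$ contained in $G^+$.

**Lemma 3.5.** *Under Hypothesis 3.4, if $r$ is a prime not dividing $d$, then $G_B^+$ has no nontrivial subnormal $r$-subgroup.*

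*Proof.* The group $O_r(G_B^+)$ fixes a ray of $B$ and is normal in $G_B$. So it fixes all $d$ rays of $B$. By Corollary 2.3(2), it has no element of order $r$. ∎

**Lemma 3.6.** *Under Hypothesis 3.4, $N$ is nonabelian and $d$ is a square.*

*Proof.* Suppose that $G^+$ contains an involution $g$. Scale $g$ to be Hermitian, so that its trace is an odd integer. With respect to a basis that $g$ does not fix, its diagonal entries are $\pm1/\sqrt d$. Hence $d$ is a square. By the Feit–Thompson theorem, it now suffices to show that $N$ is nonabelian.

Suppose that $N$ is an elementary abelian $r$-group. Then $r\mid d+1$, and $N$ is semiregular on $\mathcal B$ by Lemma 3.5. Lemma 3.2(1) gives $|N|>d$, so $|N|=d+1$ and $r=2$. Then $d$ is a square and $4\mid d+1$, a contradiction. ∎

Lemmas 3.3 and 3.6 already prove Theorem 1.1 for non-square $d$, which for unitary groups is the case treated by Ivanov [12].

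From now on $d\ge9$, and every divisor of $d+1$ is admissible. We write $N\cong T^k$, where $T$ is one of the simple direct factors of $N$, and we put $T_B=T\cap G_B$. The index $|T:T_B|$ divides $d+1$, and $T_B$ is subnormal in $G_B$.

**Lemma 3.7.** *Under Hypothesis 3.4, for every basis $B$ the subgroup $T_B$ is proper of admissible index in $T$, and*
$$d+1\ge|T:T_B|\,P(T)^{k-1}.$$

*Proof.* If $N_B$ projects onto $T$, then $T_B$ is normal in $T$. We cannot have $T_B=1$, since $4$ divides $|T|$. So $N_B$ has a proper projection to each factor that does not fix $B$. Let $j$ be the number of such factors, which does not depend on $B$. Then $d+1\ge5^j$, and the lemma follows once we show that $j=k$.

Suppose that $j<k$. Then $T$ fixes $(k-j)(d+1)/k>0$ bases. A nontrivial orbit of $T$ on $\mathcal B$ has admissible length, so some prime $r\ge5$ divides both $|T|$ and $d+1$. By Corollary 2.3(3) and Lemma 2.4, an element of order $r$ in $T$ fixes at most $1+\sqrt d/2$ bases. Therefore
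$$\frac{k-j}{k}\le\frac{1+\sqrt d/2}{d+1}\le\min\Bigl\{\frac14,\frac1{\sqrt d}\Bigr\}.$$
Thus $k\ge\sqrt d$ and $j\ge\frac34\sqrt d$. As $d\ge9$, this gives $5^j>d+1$, a contradiction. ∎

## 4. The alternating groups

The groups $A_5$, $A_6$ and $A_8\cong\mathsf{PSL}(4,2)$ are covered by Section 5, and $A_7$ by Section 6.

**Theorem 4.1.** *Under Hypothesis 3.4, $T$ is not an alternating group $A_n$ with $n\ge9$.*

*Proof.* Suppose that it is. Each $T_B$ contains a Sylow $3$-subgroup of $T$, and hence contains $\lfloor n/3\rfloor\ge3$ disjoint $3$-cycles. The $3$-cycles of all the factors of $N$ are conjugate in $G$, and they are not free. Let $z\in T$ be a $3$-cycle.

Suppose first that $z$ is centred, with centre $B$. The other factors of $N$ centralise $z$ and so fix $B$. Hence $k=1$ by Lemma 3.7, and $T_B$ is the maximal subgroup $N_T(\langle z\rangle)$. So $\langle z\rangle=O_3(T_B)$ is normal in $G_B$, and $z$ fixes all or none of the rays of $B$. Now $z$ fixes more than one $3$-subset, so $b(z)\ge2$ and $z$ fixes $b(z)-1>0$ rays of $B$. Therefore $b(z)=d+1$, contradicting $K=1$.

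Next suppose that $z$ is pointed. Two commuting $3$-cycles of $T_B$ fix the same ray of $B$. The $3$-cycles of $T_B$ generate a direct product of alternating groups on disjoint sets, which together cover at least nine letters. Whether there is one such set or several, the commuting graph on these $3$-cycles is connected. So they all fix the same ray of $B$. In this way each factor of $N$ determines one ray of $B$. As $G_B$ is transitive on $B$, we get $d\le k$. But $d+1\ge n^k$ by Lemma 3.7.

Finally suppose that $z$ is planar of degree $m$. Then $2m^2\le d$ by Lemma 2.4, so $m(m+1)\le3d/4$. Lemma 3.2(2) gives $k\binom n3\ge\frac43(d+1)$. By Lemma 3.7, $|T:T_B|<\binom n3$ for every $B$. For $n\ge9$, a subgroup of $A_n$ of index less than $\binom n3$ contains a natural subgroup $A_{n-2}$ [8, Theorem 5.2A]. So $z$ fixes a proportion at least $\binom{n-2}3/\binom n3\ge5/12$ of each $T$-orbit on $\mathcal B$. Hence
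$$\tfrac5{12}(d+1)\le m+1\le1+\sqrt{d/2},$$
which is false for $d\ge9$. ∎

## 5. Groups of Lie type

**Hypothesis 5.1.** Hypothesis 3.4 holds, and $T$ is of Lie type over $\mathbb F_q$ in characteristic $p$.

### 5.1. Characteristic dividing $d+1$

If $p\mid d+1$, then $O_p(T_B)=1$ by Lemma 3.5. So if $T_B$ lies in a parabolic subgroup $P$, then $T_B\cap O_p(P)=1$ and
$$|O_p(P)|\,|T:P|\quad\text{divides}\quad|T:T_B|.\tag{5.2}$$

**Lemma 5.3.** *Under Hypothesis 5.1, if $p\mid d+1$, then $p\equiv1\pmod4$ and $|T:T_B|\le c(T)/12$ for every basis $B$.*

*Proof.* If $p=2$, then $4$ divides $|T:T_B|$ by (5.2) or Lemma 2.6(1). So $p$ is odd, and $p\equiv1\pmod4$ because $d+1$ is admissible. Put $c=c(T)$. Then $8\mid c$ and $c\equiv-1\pmod q$.

Suppose that some long root element $z$ fixes a basis. Then $z$ is planar of degree $m\ge4$, and $4m^2\le d$. So $m(m+1)\le5d/16$. The subgroup $\langle z\rangle$ has at most $kc/4$ conjugates in $G$, so Lemma 3.2(2) gives $d+1\le5kc/64$. Now apply Lemma 3.7.

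Otherwise every long root element is free. Then a long root subgroup is semiregular on $\mathcal B$, so $q\mid d+1$. The $kc$ long root elements of the factors of $N$ form a union of classes of $G^+$. So $kc=jd$ for some integer $j$, by Lemma 3.2(1). Here $j\equiv k\pmod q$, and $8\mid j$ because $d$ is odd. Also $d+1\le10d/9$.

If $k=1$, then $j\ge3q+1\ge16$, so $d+1<c/12$. If $k\ge2$, then Lemma 3.7 gives
$$|T:T_B|\le\frac{10}{9}\cdot\frac{kc}{8\cdot5^{k-1}}\le\frac{c}{18}.\qquad∎$$

**Theorem 5.4.** *Under Hypothesis 5.1, $p$ does not divide $d+1$.*

*Proof.* Suppose that it does. By Lemma 5.3 we have $p\ge5$. So any element of order $p$ that fixes a basis is planar of degree $m$, where $m\ge4$ and $4m^2\le d$.

First let $T=\mathsf{PSL}(2,q)$. Lemma 5.3 gives $|T_B|\ge6q$. By Dickson's list of subgroups [10, II.8.27], $q=q_0^2$ and $T_B$ has a normal subgroup $L\cong\mathsf{PSL}(2,q_0)$. The orbits of $L$ on $B$ have length dividing $d$, and hence prime to $p$. So each ray of $B$ is fixed by one of the $q_0+1$ Sylow $p$-subgroups of $L$. Thus an element of order $p$ in $L$ has degree $m\ge d/(q_0+1)$. This gives $d\le(q_0+1)^2/4<q$, whereas $d+1\ge P(T)=q+1$.

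Now let $T\ne\mathsf{PSL}(2,q)$. For each basis $B$ we have $|T:T_B|<q^{2\gamma}/6$, so by (5.2), $T_B$ lies in no proper parabolic subgroup. The index $q^3(q^4-1)/2$ of $G_2(q)$ in $\Omega(7,q)$ is not admissible. So by Lemma 2.6(2), $T\cong\mathsf{P\Omega}^\epsilon(n,q)$ with $n\ge6$ and $\gamma=n-3$. Up to an automorphism, $T_B$ lies in the stabiliser $M$ of a nonsingular point.

In a nondegenerate orthogonal space of dimension $\ell\ge2$, the number of nonsingular points of a given square class lies between $q^{\ell-1}/3$ and $2q^{\ell-1}/3$. Hence $|M:T_B|<q^{n-5}/2$. This is less than the index of every proper subgroup of $\Omega^{\epsilon'}(n-1,q)$, so $T_B$ contains all the $p$-elements of $M$.

A long root element $z$ fixes $S^\perp$ pointwise, for some totally singular $2$-space $S$. So it fixes at least $q^2\cdot q^{n-5}/3$ points of each square class, which is a proportion at least $1/(2q^2)$. The same proportion therefore holds on every $T$-orbit on $\mathcal B$, and
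$$\frac{d+1}{2q^2}\le m+1\le\frac58\sqrt d.$$
Thus $d\le\frac{25}{16}q^4$. This contradicts $d+1\ge q^{n-1}/3\ge\frac53q^4$. ∎

### 5.2. Characteristic dividing $d$

By Theorem 5.4, $p$ is odd and each $T_B$ contains a Sylow $p$-subgroup of $T$. Hence
$$O^{p'}(P_B)\le T_B\le P_B$$
for a parabolic subgroup $P_B$ as in Lemma 2.5. In particular $O_p(T_B)\ne1$, so $p\mid d$ by Lemma 3.5. A $p$-element of $T$ fixes the same proportion of the cosets of $T_B$ as of the cosets of $P_B$.

**Lemma 5.5.** *Under Hypothesis 5.1, some long root element of $T$ is centred.*

*Proof.* Suppose not. By Corollary 2.3(1) and Lemma 2.4, every long root element $z$ is planar of some degree $m\ge3$ with $2m^2\le d$.

Suppose first that some $T_B$ normalises a long root subgroup $Z$, and take $1\ne z\in Z$. Each factor of $N$ contains at most one $G_B$-conjugate of $Z$. So Lemma 3.2(3) gives $d/m\le k(q-1)/2$, and hence $8d\le k^2(q-1)^2$. On the other hand, Lemma 3.7 gives
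$$d+1\ge|T:N_T(Z)|\,P(T)^{k-1}.$$
The right side is at least $(q+1)(2q/3)5^{k-2}$ if $k\ge2$, and it exceeds $q^3$ if $T\ne\mathsf{PSL}(2,q)$. Therefore $k=1$ and $T=\mathsf{PSL}(2,q)$.

Now $Z$ is normal in $G_B$, and each of its nontrivial elements fixes $(d+1)/(q+1)$ bases. So they have a common degree $m$, and $d=m(q+1)+q$. By orbit counting, $Z$ has $(d+(q-1)m)/q=2m+1$ orbits on $B$. These have a common length $\nu$, which divides $m$ because $Z$ is abelian. From $\nu(2m+1)=d\ge2m^2$ we get $\nu=m$. Then $2m^2=q(m+1)$, so $m+1$ divides $2$, a contradiction.

We may therefore assume that no $T_B$ normalises a long root subgroup. By Lemma 2.5, either $T$ is orthogonal, or $T=\mathsf{PSL}(n,q)$ with $n\ge3$ and the flag defining each $P_B$ lacks a point or a hyperplane. We claim that $z$ fixes at least $|T:P_B|^{1/2}$ cosets of $P_B$.

In the orthogonal case, $z$ fixes at least $q^{n-4}$ of the at most $2q^{n-2}$ singular points, and $n\ge7$. In the linear case, we may assume by duality that the largest member of the flag has dimension $s\le n-2$. The transvection $z$ fixes all flags inside its axis, so the claim follows from
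$$\begin{bmatrix}n-1\\s\end{bmatrix}_q\ \ge\ \frac{q^n-1}{q^{n-s}-1}=\begin{bmatrix}n\\s\end{bmatrix}_q\Big/\begin{bmatrix}n-1\\s\end{bmatrix}_q.$$
For $s=n-2$ this inequality reads $(q^{n-1}-1)(q+1)\ge q^n-1$. For smaller $s$, the left side is at least $q^{2s}$ and the right side is less than $2q^s$.

Summing over the $T$-orbits on $\mathcal B$ gives $b(z)^2\ge d+1$. But $b(z)^2=(m+1)^2\le\frac{16}9m^2<d$. ∎

**Lemma 5.6.** *Under Hypothesis 5.1, $k=1$ and $q$ is an odd square. Either $T=\mathsf{PSL}(2,q)$ and $d=q$, or $T=\mathsf{PSU}(3,q)$ and $d=q^3$. In both cases $T$ acts on $\mathcal B$ in its natural $2$-transitive action.*

*Proof.* Let $z$ be a centred long root element, with centre $B$ and long root subgroup $Z$. The centraliser of $z$ fixes $B$. So $k=1$ by Lemma 3.7, and $T_B\ge O^{p'}(N_T(Z))$, whence $P_B\ge N_T(Z)$.

In an orthogonal group, $N_T(Z)$ fixes no singular point. So $T$ is linear, unitary or symplectic, and $z$ is a transvection. Either $P_B=N_T(Z)$, or $T=\mathsf{PSL}(n,q)$ with $n\ge3$ and $P_B$ is the stabiliser of a point or a hyperplane. As $T$ is normal in $G$, all the basis stabilisers in $T$ are conjugate under $\operatorname{Aut}(T)$.

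Consider the second possibility, and write $[i]=(q^i-1)/(q-1)$. Then $d+1=J[n]$ and $b(z)=J[n-1]\ge2$ for some integer $J\ge1$. The group $Q=O_p(T_B)$ is normal in $G_B$ and has order $q^{n-1}$. Its nontrivial elements are conjugate to $z$ in $T_B$, so each has trace $0$ and fixes $b(z)-1$ rays of $B$. Counting incident pairs, the stabiliser in $Q$ of a ray of $B$ has
$$(q^{n-1}-1)\,\frac{J[n-1]-1}{J[n]-1}$$
nontrivial elements. This expression is strictly increasing in $J$, equals $q^{n-2}-1$ when $J=1$, and is always less than $q^{n-2}$. Hence $J=1$ and $d=q[n-1]$. The average of $|\operatorname{tr}g|^2$ over $Q$ is the integer $d^2/q^{n-1}$, so $n=3$. But then $d=q(q+1)$ is even.

Hence $P_B=N_T(Z)$, and $Z$ is normal in $G_B$. If $z$ normalises a long root subgroup, then the point at which that subgroup's transvections are centred lies on the axis of $z$. The axis contains a proportion less than $1/q$ of the (singular) points, so $b(z)<(d+1)/q$. If $b(z)\ge2$, then Lemma 3.2(3) gives
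$$d\le\tfrac12(q-1)(b(z)-1)<d.$$
So $b(z)=1$. Since $z$ has a fixed point in every $T$-orbit on $\mathcal B$, it follows that $T$ is transitive, that $T_B=N_T(Z)$, and that $z$ normalises no long root subgroup other than $Z$. The last condition holds only in $\mathsf{PSL}(2,q)$ and $\mathsf{PSU}(3,q)$. Thus $d$ is $q$ or $q^3$, and $q$ is a square by Lemma 3.6. ∎

### 5.3. The two families of rank one

**Lemma 5.7.** *Under Hypothesis 5.1, either $\mathbb C^d$ is the Steinberg module of $T$, or $d=9$ and $\mathbb C^d$ is a faithful irreducible module for $3.A_6$.*

*Proof.* By Clifford's theorem, the character of the covering group of $T$ on $\mathbb C^d$ is $e(\theta_1+\dots+\theta_t)$. Here the $\theta_i$ are distinct irreducible characters with the same degree and the same central character. As $T$ is transitive on $\mathcal B$, it contains a free element. This has trace of modulus $1$, so $e=1$. Also $\theta_1(1)$ is a power of $p$ greater than $1$.

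The only such degree for $\mathsf{SL}(2,q)$ or $\mathsf{SU}(3,q)$ is that of the Steinberg character (see [18] for the latter). The only exceptional covering that can occur is for $\mathsf{PSL}(2,9)$. By [7], the additional characters of $3$-power degree belong to $3.A_6$, and for each faithful central character they have degrees $3$, $3$ and $9$. Since $e=1$ and $d=9$, the result follows. ∎

**Lemma 5.8.** *Under Hypothesis 5.1, $T\ne\mathsf{PSL}(2,q)$.*

*Proof.* Suppose otherwise, and put $s=\sqrt q$. Label the bases $B_t$ by the points $t$ of the projective line. Let $U$ be the group of translations $u_c:t\mapsto t+c$, and let $H$ be the stabiliser in $T$ of $0$ and $\infty$. Let $h\in H$ be the map $t\mapsto-t$, and let $w$ be the map $t\mapsto-1/t$.

In both cases of Lemma 5.7, the nontrivial elements of $U$ have trace $0$. Also $H\langle w\rangle$ lifts to a linear group whose nontrivial elements have trace $1$. By Lemma 2.1, $U$ is regular on $B_\infty$, so $H$ fixes a ray of $B_\infty$. A generator of $H$ is pointed and has trace $1$, so it fixes a unit vector $x$ in this ray. The vector $y=wx$ lies in a ray of $B_0$ and is also fixed by $H$.

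Lift each $u\in U$ so that it is inverted by $h$. Then $\langle y,uy\rangle$ is real, and so is $\langle x,y\rangle$. Hence, for $u\ne1$,
$$\langle x,ux\rangle=0,\qquad\langle y,uy\rangle=\pm1/s,\qquad\langle x,y\rangle=\varepsilon/s\quad(\varepsilon=\pm1).\tag{5.9}$$

*The Steinberg module.* Identify $\mathbb C^q$ with the space of functions of sum zero on the projective line. Let $\eta$ be the quadratic character, with $\eta(0)=\eta(\infty)=0$. Then $x$ is the orthogonal projection onto this space of a function $\alpha\delta_\infty+\beta\delta_0+\lambda\eta$, and $y$ is obtained by interchanging $\alpha$ and $\beta$. For $c\ne0$ we have $\sum_t\eta(t)\eta(t+c)=-1$, and so
$$\langle x,u_cx\rangle=1-|\beta|^2-q|\lambda|^2+2\operatorname{Re}(\beta\bar\lambda)\eta(c).$$
Thus $|\beta|^2+q|\lambda|^2=1$ and $\operatorname{Re}(\beta\bar\lambda)=0$.

Put $A=|\alpha|^2$ and $E=|\beta|^2-|\alpha|^2$. The same formula applied to $y$ gives
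$$E+2\operatorname{Re}(\alpha\bar\lambda)\eta(c)=\pm1/s\qquad\text{for all }c\ne0.$$
So either $E=0$, or $E=\pm1/s$ and $\operatorname{Re}(\alpha\bar\lambda)=0$.

Next, $\|x-y\|^2=2|\alpha-\beta|^2$, so
$$|\alpha-\beta|^2=1-\varepsilon/s,\qquad|\alpha+\beta|^2=4A+2E-1+\varepsilon/s.$$
The condition $\|x\|=1$ becomes $A-|\lambda|^2=|\alpha+\beta|^2/(q+1)$, which simplifies to
$$(q-1)^2A=1+(q-1)E+\varepsilon s.$$

If $s\ge5$, these equations give
$$|\alpha+\beta|^2\le\frac{4(1+2s)}{(q-1)^2}+\frac3s-1<0.$$
If $s=3$, then $|\alpha+\beta|^2\ge0$ only when $E=1/3$ and $\varepsilon=1$. In that case $A=5/48$, so $|\beta|^2<1$ and $\lambda\ne0$. Both $\alpha$ and $\beta$ are then real multiples of $i\lambda$, so $E^2=|\alpha-\beta|^2|\alpha+\beta|^2$. This says that $\frac19=\frac23\cdot\frac5{12}$, which is false.

*The module for $3.A_6$.* Here $|H|=4$. The fixed space $W$ of $H$ has dimension $3$, and $w$ acts on $W$ with trace $1$, hence as a reflection.

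The preimage of $U$ is extraspecial of order $27$, and $\mathbb C^9$ is a sum of three copies of its $3$-dimensional irreducible module. Let $S_1$ and $S_2$ be the sums of the chosen lifts over the two $H$-orbits on $U\setminus\{1\}$. On the $3$-dimensional module we may take $S_1=X+X^{-1}+Y+Y^{-1}$, where $X$ and $Y$ are the shift and clock matrices. A direct calculation shows that $S_1$ and $S_2$ commute and have joint eigenvalues
$$(1+\sqrt3,\,1-\sqrt3),\qquad(1-\sqrt3,\,1+\sqrt3),\qquad(-2,-2).$$
Write $x=x_1+x_2+x_3$ and $y=y_1+y_2+y_3$ for the corresponding decompositions. The first condition of (5.9) gives $\|x_j\|^2=1/3$. Since $S_1$ and $S_2$ commute with $H$, the vectors $x_j$ form an orthogonal basis of $W$, and $y_j$ is a multiple of $x_j$.

By (5.9), $\langle y,S_1y\rangle$ and $\langle y,S_2y\rangle$ are each $\pm4/3$. Two positive signs would give $\|y_3\|^2<0$. Opposite signs would give $\|y_1\|^2+\|y_2\|^2=2/3$, with the two terms differing by $4/(3\sqrt3)>2/3$. So both signs are negative, and
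$$\|y_1\|^2=\|y_2\|^2=\tfrac19,\qquad\|y_3\|^2=\tfrac79.$$

We next locate the axis of the reflection $w$. Let $\Sigma=(1+S_1+S_2)h$ be the sum of the nine involutions fixing $\infty$. Then $\operatorname{tr}\Sigma=9$ and $\operatorname{tr}\Sigma^2=81$. The sum of all $45$ involutions of $3.A_6$ acts as the scalar $5$. So the sum of $\operatorname{tr}(g\Sigma)$ over the $36$ involutions $g$ moving $\infty$ is $45-81=-36$. These involutions form four regular orbits under conjugation by $U$, represented by the elements of $wH$. Averaging over $H$, we find that $w\Sigma$ has trace $-1$ on $W$.

Now $\Sigma$ acts on $W$ as $\operatorname{diag}(3,3,-3)$, so the third diagonal entry of $w$ is $2/3$. A vector of $W$ negated by $w$ therefore has $1/6$ of its squared length in the third coordinate. Applying this to $x-y$ gives
$$\|x_3-y_3\|^2=\tfrac16\bigl(2-\tfrac{2\varepsilon}3\bigr).$$

Put $t_j=\langle y_j,x_j\rangle$. Then $|t_1|^2=|t_2|^2=1/27$, $|t_3|^2=7/27$ and $t_1+t_2+t_3=\varepsilon/3$. By the last display, $\operatorname{Re}t_3$ is $4/9$ if $\varepsilon=1$ and $1/3$ if $\varepsilon=-1$. In particular, $t_3$ is not real.

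The numbers $\langle y,ux\rangle$ have modulus $1/3$ and are constant on $H$-orbits. So $\langle y,S_1x\rangle$ and $\langle y,S_2x\rangle$ have the same modulus. These two numbers are
$$(t_1+t_2-2t_3)\pm\sqrt3\,(t_1-t_2).$$
Viewed as a vector in the real plane, $t_1-t_2$ is therefore orthogonal to $t_1+t_2-2t_3=\varepsilon/3-3t_3$. It is also orthogonal to $t_1+t_2=\varepsilon/3-t_3$, since $|t_1|=|t_2|$. These two vectors are independent over $\mathbb R$, so $t_1=t_2$ and $|\varepsilon/3-t_3|^2=4/27$. However, the values above give $|\varepsilon/3-t_3|^2=2/27$ if $\varepsilon=1$, and $16/27$ if $\varepsilon=-1$. ∎

**Theorem 5.10.** *Under Hypothesis 3.4, $T$ is not of Lie type.*

*Proof.* By Lemmas 5.6, 5.7 and 5.8, the only remaining case is $T=\mathsf{PSU}(3,q)$ acting on its Steinberg module, with $d=q^3$. Then $\operatorname{tr}g=b(g)-1$ for $g\in T$. As $q$ is a square, $3\nmid q+1$ and $T=\mathsf{SU}(3,q)$.

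Let $C$ be the centre of the stabiliser of a nonisotropic point. It is cyclic of order $q+1$, and each of its nontrivial elements fixes exactly $q+1$ isotropic points. So these elements are planar of degree $q$. By Lemma 2.4, the rays fixed by $C$ can be identified with those of a complete set $\mathcal B'$ in $\mathbb C^q$.

The subgroup $S=\mathsf{SU}(2,q)$ centralising $C$ acts on $\mathcal B'$, and its centre lies in $C$. So $S$ induces a group of symmetries isomorphic to $\mathsf{PSL}(2,q)$, acting faithfully and $2$-transitively on the $q+1$ bases. By Lemma 2.1, the nontrivial $p$-elements of $S$ fix no ray. Hence a Sylow $p$-subgroup of $S$ is transitive on the $q$ rays of the basis of $\mathcal B'$ that it fixes. Thus $\mathcal B'$ and $\mathsf{PSL}(2,q)$ satisfy Hypothesis 5.1, contradicting Lemma 5.8. ∎

## 6. Sporadics

**Lemma 6.1.** *If $T$ is $A_7$, a sporadic group or the Tits group, then $T$ has no proper subgroup of admissible index.*

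*Proof.* An admissible index divides $2a$, where $a$ is the largest divisor of $|T|$ whose prime factors are all congruent to $1$ modulo $4$. From [7, 21], we have $2a<P(T)$ except in the following cases.

| $T$ | $2a$ | Indices at most $2a$ of maximal subgroups |
|---|---|---|
| $A_7$ | $10$ | $7$ |
| $HS$ | $250$ | $100$, $176$ |
| $Ru$ | $94250$ | $4060$ |
| $Fi_{24}'$ | $320450$ | $306936$ |

None of these indices is admissible. ∎

*Proof of Theorem 1.1.* If $K=1$, then Lemma 3.6 provides a nonabelian simple group $T$. Theorems 4.1 and 5.10, together with Lemmas 3.7 and 6.1, exclude every possibility for $T$. Hence $K\ne1$, and the result follows from Lemma 3.3. ∎
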